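\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Aut}{{\operatorname{Aut}}}

\title[Fixed point algebras and left ideals]{Comparing fixed point
  algebras with crossed products by means of left ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Consider a property of separable C*-algebras which passes to ideals,
is invariant under stable isomorphism, and admits largest ideals.
Pasnicu and Phillips proved that, for any action of a second countable
compact abelian group on a separable C*-algebra,
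the fixed point algebra has the property if and only if the crossed
product does.
We derive this theorem from one convolution formula, without duality.
The only other ingredient of substance is Brown's stable isomorphism
theorem, for which we give a short proof by Baire category.
We also show that the conclusion fails for the symmetric group~$S_3$.
\end{abstract}

\maketitle

Let $\af \colon G \to \Aut (A)$ be an action of a second countable
compact abelian group on a separable C*-algebra.
Which properties are shared by the fixed point algebra $A^{\af}$
and the crossed product $C^* (G, A, \af)$?
Theorem~3.2 of~\cite{PP} gives a general answer.
It applies to every property which passes to ideals,
is invariant under stable isomorphism, and admits largest ideals,
for example real rank zero, stable rank one, and pure infiniteness.
The purpose of this paper is to give a short and elementary proof
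of that theorem, with the same hypotheses.

The idea is to split the crossed product into left ideals.
For a character $\chi$ of~$G$, the functions $g \mapsto \chi (g) a$,
with $a \in A$, are dense in a closed left ideal $L_{\chi}$.
One convolution shows both this and the fact that
$L_{\chi}^* L_{\chi}$ spans a copy of $A^{\af}$.
Since trigonometric polynomials are dense,
these left ideals together fill the crossed product.
Two extreme cases are worth keeping in mind.
\begin{enumerate}
\item
For the trivial action on~$\C$,
the crossed product is $C_0 ({\widehat{G}})$,
and the $L_{\chi}$ are its one dimensional direct summands.
\item
For the translation action on $C (G)$,
the crossed product is the algebra of compact operators on $L^2 (G)$,
and the $L_{\chi}$ are its columns with respect to the basis of
characters.
\end{enumerate}

The proof in~\cite{PP} uses the dual action and four outside results:
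Rosenberg's identification of $A^{\af}$ with a corner~\cite{Rs},
Brown's stable isomorphism theorem (Theorem~2.8 of~\cite{Bwn}),
the description by Gootman and Lazar of the ideals invariant under the
dual action (Theorem~3.4 of~\cite{GL1}),
and Lemma~3.1 of~\cite{GL2}.
A second route is implicit in the work of Abadie~\cite{Ab},
and in Proposition~7.1(6) of Kwa\'{s}niewski and Meyer~\cite{KM},
which is the analogous statement for Fell bundles
and Morita invariant properties.
There the crossed product by the dual coaction is identified with an
algebra of kernels,
which is a closed sum of ideals Morita equivalent to the unit fiber.
To obtain the theorem in this way,
one realizes $A$ as the algebra of its bundle of spectral subspaces,
and passes from Morita equivalence to stable isomorphism by~\cite{BGR}.

Thus the covering of the crossed product by such ideals is not new.
Neither is the use of characters,
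which goes back at least to Kishimoto and Takai~\cite{KT},
and for the trivial character our left ideal is the familiar bimodule
attached to the corner of~\cite{Rs}.
Our contribution is the direct derivation.
It needs no dual action, coaction, spectral subspace, or Fell bundle.
Of the results just listed only Brown's theorem remains,
and we prove it too.
The whole argument then rests on the Stone--Weierstrass theorem,
the Baire category theorem, and polar decomposition.

Section~\ref{Sec_Def} has the definitions and the proof of Brown's
theorem.
Section~\ref{Sec_Prop} recalls some properties to which the main
theorem applies; it plays no part in the proof.
In Section~\ref{Sec_Main} we prove the main theorem,
and give a counterexample for a nonabelian group.

We write $K$ for the compact operators on $\ell^2 (\Z_{> 0})$.
An ideal is closed and two sided unless it is called a left ideal.
Square brackets denote closed linear span,
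so that $[S T]$ is the closed span of the products $s t$
with $s \in S$ and $t \in T$.

\section{Largest ideals and left ideals}\label{Sec_Def}

We begin with the three hypotheses of the main theorem,
in the terminology of Definition~1.1 of~\cite{PP}.

\begin{dfn}\label{D_Props}
Let $(P)$ be a property of C*-algebras.
\begin{enumerate}
\item
$(P)$ \emph{separably passes to ideals} if every ideal in a separable
C*-algebra with $(P)$ again has~$(P)$.
\item
$(P)$ is \emph{separably stable} if, for separable C*-algebras $A$
and $B$ with $K \otimes A \cong K \otimes B$,
one has $(P)$ exactly when the other does.
\item
$(P)$ \emph{separably admits largest ideals} if every separable
C*-algebra has an ideal with $(P)$ which contains all its other ideals
with~$(P)$.
\end{enumerate}
\end{dfn}

The next lemma is the separable case of Theorem~2.8 of~\cite{Bwn},
stated for left ideals instead of hereditary subalgebras.
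A reader willing to quote it can go straight to Section~\ref{Sec_Main}.
Getting the isomorphism from the polar decomposition of a single
element is the idea of the proof by Mingo and Phillips~\cite{MP}
of Kasparov's stabilization theorem.
Here we observe that a generic element will do.

\begin{lem}[Brown]\label{L_Brown}
Let $L$ be a closed left ideal in a separable C*-algebra~$B$,
and let $J = [L B]$ be the ideal it generates.
Then $K \otimes [L^* L] \cong K \otimes J$.
\end{lem}

\begin{proof}
Set $E = K \otimes B$ and $X_0 = \bigcup_n M_n (L) \subseteq E$.
The closure $X$ of $X_0$ is a left ideal in~$E$,
with $[X^* X] = K \otimes [L^* L]$ and $[X E] = K \otimes J$.

For $y \in X_0$ and $k \in \Z_{> 0}$, consider the open subset of~$X$
\[
U_{y, k} = \big\{ z \in X \colon
 {\text{$\| c z - y \| < \tfrac{1}{k}$ and
 $\| z d - y \| < \tfrac{1}{k}$ for some $c, d \in E$}} \big\}.
\]
It is dense.
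Indeed, let $x \in X_0$ and $\dt > 0$,
choose $n$ with $x, y \in M_n (L)$, and set
\[
z = \begin{pmatrix} x & \dt y \\ \dt y & 0 \end{pmatrix}
  \in M_{2 n} (L)
\qquad {\text{and}} \qquad
s = \begin{pmatrix} 0 & \dt^{-1} 1_n \\ 0 & 0 \end{pmatrix}
  \in M_{2 n} (\C).
\]
Then $s z = y = z s^*$.
Taking $c = e s$ and $d = s^* e$,
with $e$ far out in an approximate identity for~$E$,
shows that $z \in U_{y, k}$.
Moreover, $z \to x$ as $\dt \to 0$.

Let $y$ run through a countable dense subset of~$X_0$.
By Baire's theorem, some $z \in X$ belongs to all the sets $U_{y, k}$.
Then $X \subseteq [E z] \cap [z E]$,
so $[E z] = X$ and $[z E] = [X E] = K \otimes J$.
Consequently
\[
[z^* E z] = K \otimes [L^* L]
\qquad {\text{and}} \qquad
[z E z^*] = K \otimes J.
\]
These algebras are isomorphic for the usual reason.
Let $z = v | z |$ be the polar decomposition in a faithful
representation of~$E$.
Since $v^* v | z | = | z |$,
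the map $t \mapsto v t v^*$ is an injective *-homomorphism on
$[z^* E z] = \big[ | z | E | z | \big]$.
It sends $| z | d | z |$ to $z d z^*$, so its range is $[z E z^*]$.
\end{proof}

\section{Some properties with largest ideals}\label{Sec_Prop}

Many properties satisfying Definition~\ref{D_Props}
are listed in Section~2 of~\cite{PP}.
For convenience we recall those named in the abstract of that paper,
together with~AF.
Nothing here is new, and we follow the references collected there.
The zero algebra is considered to have all these properties.

\begin{prp}\label{P_List}
The three conditions of Definition~\ref{D_Props} hold for:
\begin{enumerate}
\item\label{I_AF}
Being AF.
\item\label{I_PI}
Pure infiniteness, in the sense of Definition~4.1 of~\cite{KR}.
\item\label{I_RH}
Being residually hereditarily in a given upwards directed class,
in the sense of Definitions 5.1 and~5.2 of~\cite{PP0}.
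This includes residual hereditary infiniteness,
and pure infiniteness combined with the ideal property.
\item\label{I_D}
$D$-stability, where $D$ is separable, unital,
and strongly selfabsorbing.
\item\label{I_RR}
Real rank zero.
\item\label{I_SR}
Stable rank one.
\item\label{I_AT}
Being an AT~algebra of real rank zero.
\end{enumerate}
\end{prp}

\begin{proof}
Among separable C*-algebras, each of these properties passes to ideals,
to stably isomorphic algebras,
and to closures of unions of increasing sequences of ideals.
The first four also pass to quotients and extensions.
For~(\ref{I_AF}) this is classical; see \cite{Bwn2} for extensions.
For~(\ref{I_PI}), see Proposition~4.18 and Theorems 4.19 and~4.23
of~\cite{KR}.
For~(\ref{I_RH}), see Propositions 5.8, 5.9(2), and~5.12(2)
of~\cite{PP0}.
For~(\ref{I_D}), see Corollaries 3.2--3.4 and Theorem~4.3 of~\cite{TW},
with Remark~3.3 of~\cite{Wn}.
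For~(\ref{I_RR}), see Corollaries 2.8 and~3.3 and Proposition~3.1
of~\cite{BP1}.
For~(\ref{I_SR}), see Theorems 3.6, 4.4, and~5.1 of~\cite{Rf}.
For~(\ref{I_AT}), see in addition Propositions 2 and~3 of~\cite{LR}.

Each property also passes from ideals $I$ and $J$ to $I + J$.
For the first four, view $I + J$ as an extension of $J / (I \cap J)$
by~$I$.
For (\ref{I_RR}) and~(\ref{I_SR}), this is Proposition~2.14
of~\cite{BP2}.
In case~(\ref{I_AT}), $I + J$ therefore has real rank zero and stable
rank one.
It is an extension of AT~algebras of real rank zero,
because both conditions pass to quotients,
and an extension of this kind with real rank zero and stable rank one
is AT by Theorem~5 of~\cite{LR}.

Finally, in a separable C*-algebra,
the closed span of all ideals with the property
is the closed span of countably many of them.
It is thus the closure of an increasing union of finite sums of such
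ideals, and so has the property.
\end{proof}

\section{Characters, fixed point algebras, and crossed
 products}\label{Sec_Main}

We now prove Theorem~3.2 of~\cite{PP}.
Give the compact group $G$ its Haar measure of mass~$1$.
Recall that $C (G, A)$ is a dense *-subalgebra of $C^* (G, A, \af)$,
with operations
\[
(f_1 * f_2) (g) = \int_G f_1 (h) \af_h \big( f_2 (h^{-1} g) \big) \, d h
\qquad {\text{and}} \qquad
f^* (g) = \af_g \big( f (g^{-1}) \big)^*,
\]
and that $\| f \| \leq \| f \|_{\infty}$.
For $\chi \in {\widehat{G}}$ and $a \in A$,
we write $\chi a$ for the function $g \mapsto \chi (g) a$.

\begin{thm}[Pasnicu and Phillips]\label{T_Main}
Suppose that $(P)$ separably passes to ideals, is separably stable,
and separably admits largest ideals.
Then for every action $\af \colon G \to \Aut (A)$
of a second countable compact abelian group~$G$
on a separable C*-algebra~$A$,
the algebra $A^{\af}$ has $(P)$ if and only if
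$C^* (G, A, \af)$ has~$(P)$.
\end{thm}

\begin{proof}
Set $B = C^* (G, A, \af)$, which is separable.
For $\chi \in {\widehat{G}}$, $f \in C (G, A)$, and $b \in A$,
the identity $\chi (h^{-1} g) = \chi (g) {\overline{\chi (h)}}$ gives
\begin{equation}\label{Eq_Conv}
f * (\chi b)
 = \chi \int_G {\overline{\chi (h)}} f (h) \af_h (b) \, d h.
\end{equation}
So the closure $L_{\chi}$ of $\chi A$ is a left ideal in~$B$.
For $a \in A$ we have $(\chi a)^* (h) = \chi (h) \af_h (a^*)$,
so a special case of~(\ref{Eq_Conv}) is
\[
(\chi a)^* * (\chi b) = \chi \int_G \af_h (a^* b) \, d h.
\]
This integral always lies in $A^{\af}$,
and it equals $a^* b$ when $a, b \in A^{\af}$.
Hence $a \mapsto \chi a$ is an injective *-homomorphism from $A^{\af}$
to~$B$, whose range, being closed, is $[L_{\chi}^* L_{\chi}]$.
By Lemma~\ref{L_Brown}, the ideal $J_{\chi}$ generated by $L_{\chi}$
is stably isomorphic to~$A^{\af}$.

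If $B$ has~$(P)$, then so does $J_{\chi}$, and hence so does~$A^{\af}$.
If $A^{\af}$ has~$(P)$, then so does every~$J_{\chi}$.
The largest ideal of $B$ with~$(P)$ then contains all the functions
$\chi a$.
Their span is uniformly dense in $C (G, A)$
by the Stone--Weierstrass theorem, so this ideal is~$B$.
\end{proof}

\begin{cor}\label{C_Main}
With $A$, $G$, and $\af$ as in Theorem~\ref{T_Main},
each property in Proposition~\ref{P_List} holds for $A^{\af}$
if and only if it holds for $C^* (G, A, \af)$.
\end{cor}

\begin{proof}
Proposition~\ref{P_List} supplies the hypotheses of
Theorem~\ref{T_Main}.
\end{proof}

Commutativity of $G$ was used only in the last sentence of the proof of
Theorem~\ref{T_Main}, where the characters must separate points.
The nonabelian case is left open in~\cite{PP}.
For the property of being type~I, the conclusion holds for all compact
groups, by Theorem~3.2 of~\cite{GL2}.
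In general it fails already for the smallest nonabelian group.

\begin{exa}\label{E_S3}
Let $M$ be the CAR algebra.
Blackadar (Section~5 of~\cite{Bl}) constructed an action $\beta$ of
$\Z / 2 \Z$ on $M$ for which $M^{\beta}$ is not AF.
By Corollary~\ref{C_Main}, $A = C^* (\Z / 2 \Z, M, \beta)$ is not AF.
Let $\af$ be the action of $S_3$ on $A$ obtained by composing
the quotient map $S_3 \to \Z / 2 \Z$ with the dual action.
Then $A^{\af} = M$ is AF.

The normal subgroup $N$ of order~$3$ acts trivially,
so $C^* (S_3, A, \af)$ is a crossed product of
$A \otimes C^* (N) \cong A \oplus A \oplus A$ by $\Z / 2 \Z$.
The generator exchanges the two summands belonging to the nontrivial
characters of~$N$.
Therefore $C^* (S_3, A, \af)$ has a direct summand isomorphic to
$M_2 (A)$, and is not AF.
\end{exa}

\end{document}
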